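\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\UCF}{\textsc{Undirected Confluent Flow}}
\newcommand{\classP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}

\title{Almost Tight Inapproximability of Confluent Flows\\ in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A flow is confluent if everything that leaves a vertex leaves it along one edge.
We consider the problem of routing vertex demands confluently to $k$ sinks with minimum congestion, when all capacities are equal.
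On directed graphs, the best possible approximation ratio has been known to be $\Theta(\log k)$ since 2004.
On undirected graphs, the $(1+\ln k)$-approximation still applies, but a constant ratio had not been ruled out.
We show that the logarithmic ratio is almost optimal even on undirected planar bipartite subcubic graphs with unit demands.
On this class, every constant ratio is NP-hard, and ratio $o(\log k/\log\log k)$ is impossible unless NP has subexponential-time algorithms.
On general undirected graphs, we also prove a lower bound of $\Omega(\log\log k)$ assuming only $\classP\neq\NP$.
\end{abstract}

\section{Introduction}

Confluent flows model networks in which every node forwards all of its traffic to a single next hop.
Chen, Rajaraman, and Sundaram~\cite{CRS06} introduced the problem of finding such a flow with minimum congestion.
For directed graphs with $k$ sinks, its approximability was determined by Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta~\cite{CKLRSV07}.
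They gave a $(1+\ln k)$-approximation algorithm and proved that ratio $(\log_2 k)/2$ is NP-hard.

This paper is about undirected graphs, where the problem is a natural partitioning problem.
In \UCF, we are given an undirected graph with a non-negative demand on every vertex, and $k$ distinguished vertices called sinks.
The task is to partition the vertices into $k$ connected parts, each containing one sink, so that the largest total demand of a part is minimum.
With unit demands, this is also the problem of choosing a load-balanced routing tree, which arises when a sensor network has to deliver its readings to a base station~\cite{BAS05,LWCCL10}.

The algorithm of~\cite{CKLRSV07} applies to undirected graphs, since an edge can be replaced by two opposite arcs.
The lower bound does not.
It relies on the two disjoint paths problem, which is NP-complete on directed graphs~\cite{FHW80} but solvable in polynomial time on undirected graphs~\cite{RS95}.
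To our knowledge, only constant lower bounds were known for \UCF.
For example, no ratio below $3/2$ is possible unless $\classP=\NP$, because the problem contains scheduling with restricted assignment~\cite{LST90}: the sinks are the machines, and each job is adjacent to the machines that may run it.

There were also reasons to hope for a constant ratio.
If the $k$ connected parts do not have to contain prescribed sinks, then a $3$-approximation exists~\cite{CFINZ21}.
If the graph is $k$-connected, then some confluent flow exceeds the optimal splittable congestion by at most the largest demand~\cite{CKLRSV07}.
This leaves the question whether the logarithmic lower bound is caused by the directions of the edges.
We show that, up to a factor $O(\log\log k)$, it is not.

\subsection{Our contribution}

\begin{table}[t]
\centering
\caption{Approximability of minimum-congestion confluent flow with uniform capacities. Ratio $1+\ln k$ is achievable in every row~\cite{CKLRSV07}. The classes $\QP$ and $\SUBEXP$ are defined in Section~\ref{sec:prelim}.}
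\label{tab:results}
\medskip
\begin{tabular}{|l|l|l|l|}\hline
Graph class & Excluded ratio & Assumption & Reference\\ \hline\hline
Directed & $(\log_2 k)/2$ & $\classP\ne\NP$ & \cite{CKLRSV07}\\ \hline
Undirected & $3/2-\varepsilon$ & $\classP\ne\NP$ & \cite{LST90}\\
 & $\alpha\log\log k$ for some $\alpha>0$ & $\classP\ne\NP$ & Th.~\ref{thm:general}\\ \hline
Undirected planar & every constant & $\classP\ne\NP$ & Th.~\ref{thm:planar}\\
bipartite subcubic & $(\log k)^{1-\varepsilon}$ & $\NP\not\subseteq\QP$ & Th.~\ref{thm:planar}\\
 & $o(\log k/\log\log k)$ & $\NP\not\subseteq\SUBEXP$ & Th.~\ref{thm:planar}\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:results} lists our results, all of which hold for unit demands.
We first prove that \UCF\ has no constant-factor approximation unless $\classP=\NP$, even on planar bipartite graphs of maximum degree three.
The same reduction excludes ratio $o(\log k/\log\log k)$ unless NP has subexponential-time algorithms.
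Under this assumption, the algorithm of~\cite{CKLRSV07} is therefore optimal up to a factor $O(\log\log k)$ on this class.
The lower bounds carry over to grid graphs with demands in $\{0,1\}$ and to routing trees with a single destination.

The reduction rests on the fact that a connected part must take every piece of the graph that it cuts off from the other sinks.
Thus a path of demand zero can be expensive, and it is hard to find a path that cuts off nothing.
The difficulty specific to undirected graphs is that the demand which is \emph{not} cut off needs exits to other sinks, and nothing prevents the path from taking one of these exits itself.
We allow it to do so.
Every exit costs one unit of demand and leads into a smaller copy of the whole construction.

This recursion has polynomial size only when the gap is constant.
To obtain a growing gap from $\classP\neq\NP$ alone, we give a second reduction, in which many paths share one hard instance and cut off demand in pairs.
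It yields a lower bound of $\Omega(\log\log k)$ on general undirected graphs.

\subsection{Related work}

Super-constant lower bounds for confluent flows in undirected graphs are known when the capacities are not uniform.
Shepherd and Vetta~\cite{SV17} proved such bounds for maximizing the routed demand and for a strong form of congestion.
Their gadgets use two different capacities to make the two disjoint paths problem hard, which is not possible in our setting.
Shepherd, Vetta, and Wilfong~\cite{SVW15} gave polylogarithmic approximations for capacitated confluent flows.
Golin, Khodabande, and Qin~\cite{GKQ17} studied flows over time, and obtained a logarithmic lower bound for directed graphs and a lower bound of $3/2-\varepsilon$ for undirected graphs.

The existence theorem for $k$-connected graphs mentioned above is a weighted form of the Gy\H{o}ri--Lov\'asz theorem.
It was recently made algorithmic by Hajiaghayi et al.~\cite{HJKM26}.
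For the sensor network formulation on $n$ nodes, Liang et al.~\cite{LWCCL10} state an approximation ratio of order $\log n/\log\log n$.
We do not rely on that result, but note that the lower bound in Corollary~\ref{cor:tree} has the same order.

Several ingredients of our proofs come from earlier work.
Accumulating congestion along a tree of hard gadgets is the strategy of the directed lower bound in~\cite{CKLRSV07}.
Encoding an assignment by a path through a chain of gadgets goes back at least to the forbidden pairs problem of Gabow, Maheshwari, and Osterweil~\cite{GMO76}.
Linking the variable gadgets of a planar monotone formula along the line of variables was used for \textsc{Connected Maximum Cut} by Hajiaghayi et al.~\cite{HKMPS15} and by Eto et al.~\cite{EHKK19}.
Finally, the conflict systems in Section~\ref{sec:general} are the graphs of Feige et al.~\cite{FGLSS96}, amplified by expander walks as in Alon et al.~\cite{AFWZ95}.

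\section{Preliminaries}\label{sec:prelim}

All graphs are undirected, all paths are simple, and $\log$ has base two.
A graph is \emph{subcubic} if its maximum degree is at most three.
For a vertex set $C$, we write $N(C)$ for the set of vertices outside $C$ that have a neighbor in $C$.
A vertex set is \emph{connected} if it induces a connected subgraph.
We use the complexity classes
\[
\QP=\bigcup_{a\ge1}\mathrm{DTIME}\bigl(2^{(\log n)^a}\bigr)
\qquad\text{and}\qquad
\SUBEXP=\bigcap_{\varepsilon>0}\mathrm{DTIME}\bigl(2^{n^{\varepsilon}}\bigr).
\]
Both are closed under polynomial-time reductions.

\subsection{Confluent flows and rooted partitions}

An \emph{instance} consists of a graph $G=(V,E)$, demands $d\colon V\to\mathbb{Q}_{\ge0}$, and a set of sinks that meets every component of $G$.
We denote the number of vertices by $n$ and the number of sinks by $k$, and we put $d(U)=\sum_{v\in U}d(v)$.
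The instance has \emph{unit demands} if $d(v)=1$ for every vertex $v$.

\begin{definition}
A \emph{packing} is a family of pairwise disjoint connected sets, each containing exactly one sink, that covers all vertices of positive demand.
A \emph{rooted partition} is a packing that covers $V$, and its members are called \emph{parts}.
The \emph{congestion} of a packing is the largest demand of a member.
We write $\OPT$ for the minimum congestion of a rooted partition.
\end{definition}

The edges used by a confluent flow form disjoint trees directed towards the sinks, and the largest load in each tree occurs at its sink.
Hence confluent flows correspond to packings with the same congestion.
By the next observation, $\OPT$ is the minimum congestion of a confluent flow.

\begin{observation}\label{obs:extend}
Every packing extends to a rooted partition with the same congestion.
\end{observation}
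\begin{proof}
Add every uncovered sink as a singleton.
As long as some vertex is uncovered, some uncovered vertex is adjacent to a member, and we add it to that member.
All added vertices have demand zero.
\end{proof}

\begin{observation}\label{obs:trap}
Let $U$ be a part of a rooted partition, and let $C$ be a vertex set that contains no sink.
If $N(C)\subseteq U$, then $C\subseteq U$.
\end{observation}
\begin{proof}
The part containing a vertex $v\in C$ contains a path from $v$ to a sink.
This path meets $N(C)$, so the part is $U$.
\end{proof}

The following lemma lets us use arbitrary demands in the reductions.

\begin{lemma}\label{lem:normal}
Consider an instance with $n$ vertices and optimum $\OPT$.
\begin{enumerate}
\item[(a)] Subdividing an edge by a non-sink vertex of demand zero does not change the optimum.
\item[(b)] Attach to every vertex $v$ of positive demand a pendant path with $\lceil n\,d(v)\rceil$ new vertices, and then give all vertices demand one. The new optimum is between $n\cdot\OPT$ and $n\cdot(\OPT+2)$.
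\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, restricting a rooted partition of the new instance to the old vertices gives a rooted partition of the old instance.
Conversely, every rooted partition of the old instance extends to the new one: a subdivision vertex joins the part of one of its neighbors, and a pendant path joins the part of the vertex it is attached to.
This proves~(a).
For~(b), Observation~\ref{obs:trap} shows that the pendant path at $v$ always lies in the part of $v$.
Thus an old part $U$ corresponds to a part with $\sum_{v\in U}(1+\lceil n\,d(v)\rceil)$ vertices.
This number is between $n\,d(U)$ and $n\,d(U)+2n$.
\end{proof}

\subsection{Satisfiability and expanders}

An instance of \textsc{Planar Monotone 3-SAT} is a CNF formula in which every clause has at most three literals, either all positive or all negative.
It comes with a crossing-free drawing of the following kind.
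The variables are disjoint segments of a horizontal line.
Each positive clause is drawn above the line and is joined to the segments of its variables from above.
Each negative clause is drawn in the same way below the line.

\begin{proposition}[\cite{BK12}]\label{prop:planarsat}
\textsc{Planar Monotone 3-SAT} is NP-complete.
\end{proposition}

The remaining two results are needed only in Section~\ref{sec:general}.
The first is a form of the PCP theorem.

\begin{proposition}[\cite{Feige98}]\label{prop:pcp}
There is a constant $\gamma\in(0,1)$ for which the following problem is NP-hard.
Given a 3-CNF formula in which every variable occurs in five clauses, distinguish the case that it is satisfiable from the case that every assignment satisfies at most a $1-\gamma$ fraction of the clauses.
\end{proposition}

We call the formulas of the second kind \emph{no-instances}.

\begin{proposition}[see \cite{AB09,AFWZ95}]\label{prop:expander}
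There is a constant $D$ such that, for every $m$, one can construct in time $m^{O(1)}$ a $D$-regular multigraph on $m$ vertices with the following property.
For every set $B$ of at most $\mu m$ vertices, where $\mu\le 1$, and for every $t\ge1$, at most a $\bigl(\frac{1+\mu}{2}\bigr)^t$ fraction of the $mD^{t-1}$ walks with $t$ vertices stay inside $B$.
\end{proposition}

This is the usual bound $\mu(\mu+\lambda(1-\mu))^{t-1}$ for an expander whose non-trivial normalized eigenvalues have absolute value at most $\lambda=1/2$.

\section{Inapproximability on Graph Classes}\label{sec:classes}

In this section, we prove the almost logarithmic lower bound for planar bipartite subcubic graphs and then transfer it to grid graphs and routing trees.

\subsection{Planar bipartite subcubic graphs}

\begin{theorem}\label{thm:planar}
Consider \UCF\ on connected planar bipartite subcubic graphs with unit demands.
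\begin{enumerate}
\item[(i)] Unless $\classP=\NP$, no polynomial-time algorithm achieves a constant ratio.
\item[(ii)] Unless $\NP\subseteq\QP$, no quasi-polynomial-time algorithm achieves ratio $(\log k)^{1-\varepsilon}$ for any fixed $\varepsilon\in(0,1)$.
\item[(iii)] Unless $\NP\subseteq\SUBEXP$, no quasi-polynomial-time algorithm achieves ratio $o(\log k/\log\log k)$.
\end{enumerate}
The same statements hold with $n$ in place of $k$.
\end{theorem}

\begin{proof}
Let $\phi$ be an instance of \textsc{Planar Monotone 3-SAT} with variables $x_1,\dots,x_\nu$, numbered from left to right.
An \emph{occurrence} is a pair consisting of a clause and one of its literals.
Let $m$ be the number of occurrences.
We may assume that $m\ge2$, that no clause is empty, and that every variable occurs.
Given an integer $L$ with $1\le L\le m$, we construct an instance whose optimum is at most $4$ if $\phi$ is satisfiable and at least $L$ otherwise.

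\medskip
\noindent\textbf{The gadget.}
We first define a graph $F$.
\begin{itemize}
\item For every variable $x_i$, take two vertices $a_i,b_i$ and join them by two internally disjoint \emph{literal paths} $P(x_i)$ and $P(\bar x_i)$. For $i<\nu$, add the edge $b_ia_{i+1}$.
\item The inner vertices of a literal path $P(\ell)$ are one dummy vertex, followed by two consecutive vertices $p_o,q_o$ for every occurrence $o$ of $\ell$. The occurrences are listed from left to right as in the drawing of $\phi$.
\item For every clause $C$, take a \emph{clause vertex} $v_C$. For every occurrence $o$ in $C$, take a \emph{link vertex} $u_o$ adjacent to $v_C$ and $p_o$.
\item For every occurrence $o$, take an \emph{exit vertex} $e_o$ adjacent to $q_o$.
\end{itemize}
Link vertices and exit vertices have demand one, and all other vertices have demand zero.
We call $a_1$ the \emph{start} and $b_\nu$ the \emph{end} of $F$.
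For a clause $C$, let $S_C$ be the star consisting of $v_C$ and its link vertices.
Then
\begin{equation}\label{eq:star}
1\le d(S_C)\le 3
\qquad\text{and}\qquad
N(S_C)=\{p_o : o\text{ is an occurrence in }C\}.
\end{equation}

The graph $F$ has at most $4\nu+5m\le 9m$ vertices, and it is planar.
To see the latter, replace the segment of $x_i$ in the drawing of $\phi$ by a thin cycle with upper side $P(x_i)$ and lower side $P(\bar x_i)$.
Draw the edges $b_ia_{i+1}$ on the horizontal line, and draw each star $S_C$ in place of its clause.
The exit vertices are leaves and can be added without crossings.

\medskip
\noindent\textbf{The reduction.}
We define instances $H_0,\dots,H_L$, each with a distinguished vertex called its \emph{entry}.
The instance $H_0$ is a single sink of demand zero, which is also its entry.
For $j\ge1$, we build $H_j$ as follows.
\begin{itemize}
\item Take $j$ copies $F^1,\dots,F^j$ of $F$, and join the end of $F^i$ to the start of $F^{i+1}$ by an edge for every $i<j$. The entry of $H_j$ is the start of $F^1$.
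\item Join the end of $F^j$ to a new sink of demand zero, called the \emph{main sink} of $H_j$.
\item For each of the $jm$ exit vertices $e$ of $F^1,\dots,F^j$, take a separate copy of $H_{j-1}$, called the \emph{child} at $e$, and join $e$ to the entry of this child by an edge.
\end{itemize}
The sinks of $H_j$ are its main sink and the sinks of its children.
Every edge of $H_L$ outside the copies of $F$ is a bridge, so $H_L$ is planar.
It is also connected and subcubic, and its vertices of positive demand have degree two.
Note that~\eqref{eq:star} remains true in $H_L$ for every copy of $F$.

\begin{claim}
If $\phi$ is satisfiable, then every $H_j$ has a packing of congestion at most $4$ in which the entry belongs to a member of demand zero.
\end{claim}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial.
Fix a satisfying assignment.
Let $Q$ be the path from the entry of $H_j$ to the main sink that follows, in every $F^i$, the literal paths of the \emph{false} literals.
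It has demand zero, and we take its vertex set as one member of the packing.

Consider one copy $F^i$.
For every clause $C$, choose an occurrence $o$ of a true literal in $C$ and put $R_o=S_C\cup\{p_o,q_o,e_o\}$.
For every occurrence $o$ that is not chosen, put $R_o=\{e_o\}$.
The sets $R_o$ are connected, pairwise disjoint, and disjoint from $Q$.
They cover all link and exit vertices of $F^i$, and each has demand at most $4$.

In the child at $e_o$, take the packing given by the induction hypothesis, and add $R_o$ to the member that contains the entry of the child.
The enlarged member is connected, contains exactly one sink, and has demand $d(R_o)\le4$.
Doing this for all exit vertices gives the required packing.
\end{proof}

\begin{claim}
Suppose that $\phi$ is unsatisfiable.
Let $U$ be a part of a rooted partition of $H_L$, and let $H$ be one of the copies of $H_j$ created in the construction of $H_L$, possibly $H_L$ itself.
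If $U$ contains a path $Q$ of $H$ from the entry of $H$ to a sink, then $d(U\cap V(H))\ge j$.
\end{claim}
\begin{proof}
We again use induction on $j$, and there is nothing to prove for $j=0$.

Suppose first that $Q$ ends in a child $H'$ of $H$, say the child at $e$.
The only edge leaving $H'$ joins its entry to $e$.
Hence $Q$ contains $e$, and the rest of $Q$ after $e$ is a path of $H'$ from its entry to a sink.
By the induction hypothesis,
\[
d(U\cap V(H))\ \ge\ d(e)+d(U\cap V(H'))\ \ge\ 1+(j-1).
\]

Otherwise, $Q$ ends at the main sink of $H$.
Then $Q$ contains no exit vertex, because each edge $q_oe_o$ is a bridge that has both ends of $Q$ on the same side.
Consequently, for every $i$, the path $Q$ has a subpath $Q^i$ in $F^i$ from the start to the end of $F^i$.
It suffices to show that $U$ contains a link vertex of every $F^i$.

This is clear if $Q^i$ contains a link vertex.
If it does not, then it contains no clause vertex either.
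In this case it traverses, for every variable, exactly one of the two literal paths completely.
Consider the assignment in which the traversed literals are false.
Since $\phi$ is unsatisfiable, all literals of some clause $C$ are false.
By~\eqref{eq:star}, the copy of $S_C$ in $F^i$ satisfies $N(S_C)\subseteq V(Q^i)\subseteq U$.
Observation~\ref{obs:trap} gives $S_C\subseteq U$, so $U$ contains a link vertex of $F^i$.
\end{proof}

If $\phi$ is satisfiable, then $H_L$ has optimum at most $4$ by the first claim and Observation~\ref{obs:extend}.
If $\phi$ is unsatisfiable, then the second claim applies to the part containing the entry of $H_L$, so the optimum is at least $L$.

\medskip
\noindent\textbf{Unit demands and size.}
Subdivide every edge of $H_L$ once.
This makes the graph bipartite and preserves the optimum by Lemma~\ref{lem:normal}(a).
Let $n_0$ be the resulting number of vertices, and apply Lemma~\ref{lem:normal}(b).
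Pendant paths are attached only to vertices of degree two.
We thus obtain a connected planar bipartite subcubic graph $G$ with unit demands.
Its optimum is at most $6n_0$ if $\phi$ is satisfiable and at least $Ln_0$ otherwise.
Therefore, an algorithm whose ratio on $G$ is less than $L/6$ decides whether $\phi$ is satisfiable.

We have $|V(H_j)|\le 9jm+1+jm\,|V(H_{j-1})|\le 11jm\,|V(H_{j-1})|$, and hence $|V(H_L)|\le(11Lm)^L$.
The graph $G$ has $O(|V(H_L)|^2)$ vertices and at least $m^L$ sinks.
Since $L\le m$, there is an absolute constant $c_0$ such that the parameters of $G$ satisfy
\begin{equation}\label{eq:size}
L\log m\ \le\ \log k\ \le\ \log n\ \le\ c_0L\log m .
\end{equation}
Moreover, $G$ can be constructed in time $2^{O(L\log m)}$.

\medskip
\noindent\textbf{The choice of $L$.}
In each case we may assume that $m$ is sufficiently large.

For~(i), given a constant ratio $\rho$, let $L$ be a constant larger than $6\rho$.
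The reduction then takes polynomial time.

For~(ii), let $L=\lceil(\log m)^{1/\varepsilon}\rceil$.
Then $L^{\varepsilon}\ge\log m$, and~\eqref{eq:size} gives
\[
(\log k)^{1-\varepsilon}\ \le\ L\cdot\frac{(c_0\log m)^{1-\varepsilon}}{\log m}\ <\ \frac L6 .
\]
Since $\log n$ is polylogarithmic in $m$, the reduction and the approximation algorithm together run in time quasi-polynomial in $m$.

For~(iii), suppose that an algorithm with ratio $o(\log k/\log\log k)$ runs in time $2^{(\log n)^a}$, where $a\ge1$.
Fix any $\delta\in(0,1)$ and let $L=\lceil m^{\delta}\rceil$.
By~\eqref{eq:size}, we have $\log\log k\ge\log L\ge\delta\log m$, so
\[
\frac{\log k}{\log\log k}\ \le\ \frac{c_0}{\delta}\,L .
\]
As $k$ tends to infinity with $m$, the ratio on $G$ is $o(L)$, and hence less than $L/6$.
This decides \textsc{Planar Monotone 3-SAT} in time $2^{O((m^{\delta}\log m)^a)}$.
Since $\delta$ is arbitrary, $\NP\subseteq\SUBEXP$ follows from Proposition~\ref{prop:planarsat}.

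These calculations use only~\eqref{eq:size}, which gives the same bounds for $\log n$ as for $\log k$.
\end{proof}

\subsection{Grid graphs}

A \emph{grid graph} is a finite induced subgraph of the square lattice.
Grid graphs are unit disk graphs, which are a common model of wireless networks.

\begin{corollary}\label{cor:grid}
The conclusions of Theorem~\ref{thm:planar} hold for grid graphs with demands in $\{0,1\}$.
\end{corollary}
\begin{proof}
A planar graph of maximum degree at most four can be drawn in polynomial time in a lattice of polynomial area, with vertices at lattice points and edges along internally disjoint lattice paths~\cite{Valiant81}.
Take such a drawing of the graph $G$ from Theorem~\ref{thm:planar} and scale it by two.
The lattice points on the scaled drawing induce a subdivision of $G$.
Give the subdivision vertices demand zero.
By Lemma~\ref{lem:normal}(a), the optimum is unchanged.
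The number of sinks is also unchanged, and the number of vertices grows polynomially.
\end{proof}

\subsection{Routing trees with a single destination}

Let $z$ be a vertex of a connected graph.
The \emph{load} of a spanning tree $T$ is the largest number of vertices in a component of $T-z$.
If every other vertex sends one packet to $z$ along $T$, the load is the largest number of packets that a vertex has to transmit.

\begin{corollary}\label{cor:tree}
The conclusions of Theorem~\ref{thm:planar}, stated in terms of $n$, hold for the problem of finding a spanning tree of minimum load.
This is true even if deleting $z$ leaves a planar bipartite subcubic graph.
\end{corollary}
\begin{proof}
Add to the graph $G$ from Theorem~\ref{thm:planar} a vertex $z$ adjacent to all sinks.
Given a rooted partition, take a spanning tree of every part together with all edges at $z$.
This is a spanning tree whose load equals the congestion.
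Conversely, root a spanning tree at $z$ and delete the edge from every sink to its parent.
The components other than $\{z\}$ form a rooted partition of $G$ whose congestion is at most the load.
Hence the two optima are equal.
\end{proof}

\section{NP-Hardness on General Graphs}\label{sec:general}

Each level of the preceding construction multiplies the size of the graph by at least the size of the formula.
In this section, we spread the formula over many paths, so that the growth per level depends only on the desired gap.

\subsection{Conflict systems}

\begin{definition}
A \emph{conflict system} is a graph whose vertices, called \emph{labels}, are partitioned into non-empty \emph{classes}, with no edge inside a class.
It has \emph{width} at most $\Delta$ if every class has at most $\Delta$ labels and every label has degree at most $\Delta$.
It is \emph{solvable} if some independent set meets every class.
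It is \emph{$\sigma$-sound} if every independent set meets less than a $\sigma$ fraction of the classes.
\end{definition}

Taking disjoint copies of a conflict system preserves its width, solvability, and soundness.
The next lemma is the standard amplification by expander walks~\cite{AFWZ95}.
We include the proof because we need the bound on the width.

\begin{lemma}\label{lem:conflict}
There are an integer $c\ge1$ and a polynomial-time algorithm with the following behavior.
The input is a formula $\phi$ as in Proposition~\ref{prop:pcp}, with $m$ clauses, and a rational number $\sigma\in[1/m,1/2]$.
The algorithm either correctly reports that $\phi$ is unsatisfiable, or outputs a conflict system of width at most $\sigma^{-c}$ with exactly $h_0$ classes, where $h_0=m^{O(1)}$ depends only on $m$.
The system is solvable if $\phi$ is satisfiable, and $\sigma$-sound if $\phi$ is a no-instance.
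\end{lemma}
\begin{proof}
Let $t(\sigma)$ be the least integer $t$ with $(1-\gamma/2)^t<\sigma$.
Put $t=t(\sigma)$ and $T=t(1/m)$.
Then $1\le t\le T$, $t=O(\log(1/\sigma))$, and $T=O(\log m)$.
Identify the clauses with the vertices of the multigraph from Proposition~\ref{prop:expander}.

Create one class for every walk with $t$ vertices.
Its labels are those assignments to the variables of the clauses on the walk that satisfy all of these clauses.
If some class is empty, report that $\phi$ is unsatisfiable.
Otherwise, join two labels of different classes whenever they give different values to some variable.

A class has at most $8^t$ labels.
The variables of a walk occur in at most $15t$ clauses, and each clause lies on at most $tD^{t-1}$ walks.
The width is therefore at most $15t^2D^{t-1}8^t=2^{O(t)}$, which is at most $\sigma^{-c}$ for a suitable constant $c$.

The restrictions of a satisfying assignment form an independent set that meets every class.
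Now let $\phi$ be a no-instance, and consider any independent set.
Keep one of its labels from every class that it meets.
These labels agree with each other, so they extend to an assignment of all variables.
The walks of the classes that are met stay inside the set of clauses satisfied by this assignment.
By Proposition~\ref{prop:expander} with $\mu=1-\gamma$, they form at most a $(1-\gamma/2)^t<\sigma$ fraction of all walks.

Finally, output $D^{T-t}$ disjoint copies of this system.
The number of classes is $h_0=mD^{T-1}$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:general}
There is a constant $\alpha>0$ such that, unless $\classP=\NP$, no polynomial-time algorithm for \UCF\ achieves ratio $\alpha\log\log k$ for all sufficiently large $k$.
This holds even for unit demands.
\end{theorem}

\begin{proof}
Let $\phi$ be a formula as in Proposition~\ref{prop:pcp} with $m$ clauses, where $m$ is sufficiently large.
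Let $c$ and $h_0$ be as in Lemma~\ref{lem:conflict}, and put
\[
a=6c+4,
\qquad
L=\left\lfloor\frac{\log\log m}{2\log a}\right\rfloor\ge2 .
\]
We construct an instance whose optimum is at most $2$ if $\phi$ is satisfiable and at least $L$ if $\phi$ is a no-instance.

\medskip
\noindent\textbf{The parameters.}
Put $r_L=L$, and for $j=L,L-1,\dots,1$ define
\[
\Delta_j=(4r_j)^c,
\qquad
M_j=2L\Delta_j,
\qquad
r_{j-1}=2M_j\Delta_j\,r_j .
\]
In the analysis, we will follow paths that start at a $1/r_j$ fraction of the entries of a gadget at level~$j$.
Since $r_j\ge L\ge2$, we have $r_{j-1}=4L(4r_j)^{2c}r_j\le r_j^{a}$.
Consequently,
\begin{equation}\label{eq:r0}
r_0\ \le\ L^{a^L}\ \le\ L^{\sqrt{\log m}}\ \le\ m .
\end{equation}
In particular, $4r_j\le r_0\le m$ for all $j\ge1$.
For each such $j$, we may thus apply Lemma~\ref{lem:conflict} with $\sigma=1/(4r_j)$.
If it reports that $\phi$ is unsatisfiable, we are done.
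Otherwise, we obtain a conflict system $\mathcal X_j$ of width at most $\Delta_j$ with $h_0$ classes.

\medskip
\noindent\textbf{The reduction.}
For $0\le j\le L$ and every positive multiple $h$ of $h_0$, we define an instance $H_j(h)$ with $h$ distinguished vertices, called its \emph{entries}.
Every entry has demand one.
The instance $H_0(h)$ consists of $h$ isolated entries, all of which are sinks.

For $j\ge1$, let $X$ be the disjoint union of $h/h_0$ copies of $\mathcal X_j$, and let $X_1,\dots,X_h$ be its classes.
Take \emph{junction vertices} $b_{i,s}$ for $1\le i\le h$ and $0\le s\le M_j$.
The vertices $b_{i,0}$ are the entries of $H_j(h)$.
The vertices $b_{i,M_j}$ are sinks, called its \emph{main sinks}.
For every $s=1,\dots,M_j$, add the following, which we call \emph{round $s$}.
\begin{itemize}
\item For every $i$ and every label $x\in X_i$, add a \emph{label vertex} $x^s$ adjacent to $b_{i,s-1}$ and $b_{i,s}$.
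\item For every edge $xy$ of $X$, add a \emph{conflict vertex} of demand $1/\Delta_j$ adjacent to $x^s$ and $y^s$.
\item Add a copy of $H_{j-1}(h\Delta_j)$, called the \emph{child} of round $s$. Join every label vertex of round $s$ to an entry of this child, using different entries for different label vertices. This is possible because there are at most $h\Delta_j$ labels.
\end{itemize}
Label vertices and junction vertices other than the entries have demand zero.
The sinks of $H_j(h)$ are its main sinks and the sinks of its children.
Since the classes are non-empty, every component contains a sink.

Our instance is $G=H_L(h_0)$.
Observe that if $H$ is a copy of some $H_j(h)$ created in the construction of $G$, then every edge leaving $H$ is incident with an entry of $H$.

\begin{claim}
If $\phi$ is satisfiable, then every $H_j(h)$ has a packing of congestion at most $2$ in which the entries belong to $h$ different members, each of demand one.
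\end{claim}
\begin{proof}
For $j=0$, take the singletons.
For $j\ge1$, choose labels $x_i\in X_i$ that form an independent set.
For each $i$, take as a member the path
\[
b_{i,0},\ x_i^1,\ b_{i,1},\ x_i^2,\ \dots,\ x_i^{M_j},\ b_{i,M_j},
\]
which has demand one.
In every child, take the packing given by induction.

Every conflict vertex has a neighbor $y^s$ whose label $y$ is not chosen.
Assign it to one such neighbor.
Each $y^s$ receives at most $\Delta_j$ conflict vertices, whose total demand is at most one.
For every unchosen label $y$ and every round $s$, add $y^s$ and the conflict vertices assigned to it to the member containing the entry of the child that is adjacent to $y^s$.
Each member of a child is enlarged at most once, and only if its demand was one.
Hence the congestion is at most $2$.
\end{proof}

\begin{claim}
Suppose that $\phi$ is a no-instance, and fix a rooted partition of $G$.
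Let $H$ be a copy of $H_j(h)$ created in the construction of $G$, possibly $G$ itself.
Let $\mathcal U$ be a set of at least $h/r_j$ parts such that each $U\in\mathcal U$ contains a path $Q_U$ of $H$ from an entry of $H$ to a sink.
Then $d(U\cap V(H))\ge j$ for some $U\in\mathcal U$.
\end{claim}
\begin{proof}
We use induction on $j$.
For $j=0$, it is enough that $\mathcal U$ is non-empty.
For $j\ge1$, at least one of the following cases applies.

\smallskip
\noindent\emph{Case 1: at least $h/(2r_j)$ of the paths end in children of $H$.}
Since $H$ has $M_j$ children, one child $H'$ contains the ends of at least
\[
\frac{h}{2r_jM_j}=\frac{h\Delta_j}{r_{j-1}}
\]
paths.
Each of these paths starts outside $H'$, so its longest final subpath inside $H'$ starts at an entry of $H'$.
We apply the induction hypothesis to these subpaths and obtain a part $U\in\mathcal U$ with $d(U\cap V(H'))\ge j-1$.
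This part also contains an entry of $H$, which has demand one and lies outside $H'$.
Hence $d(U\cap V(H))\ge j$.

\smallskip
\noindent\emph{Case 2: at least $h/(2r_j)$ of the paths end at main sinks of $H$.}
Let $\mathcal U'\subseteq\mathcal U$ be the set of the corresponding parts.
We say that a part \emph{pays} in round $s$ of $H$ if it contains one of the conflict vertices adjacent to the label vertices of this round, or an entry of the child of this round.
Such a part has demand at least $1/\Delta_j$ within round $s$.
We show that in every round at least half of the parts in $\mathcal U'$ pay.

Fix a round $s$ and a part $U\in\mathcal U'$ that does not pay in it.
In $H$, the vertices of round $s$ are attached to the rest of $H$ only through junction vertices with second index $s-1$ or $s$, and the same is true of the other rounds with their respective indices.
Consider the first junction vertex on $Q_U$ with second index $s$, and the last junction vertex before it with second index $s-1$.
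All vertices of $Q_U$ strictly between these two belong to round $s$.
This subpath begins with $b_{i,s-1},x^s$ for some $i$ and some $x\in X_i$.
Apart from $b_{i,s-1}$ and $b_{i,s}$, the neighbors of $x^s$ are conflict vertices and an entry of the child.
Since $U$ does not pay, the subpath is exactly $b_{i,s-1},x^s,b_{i,s}$.
We call $x$ the label of $U$.

Two different non-paying parts have labels from different classes, since otherwise they would share a junction vertex.
Their labels $x$ and $y$ are also non-adjacent in $X$.
Indeed, otherwise there is a conflict vertex whose only neighbors are $x^s$ and $y^s$.
It is not a sink, so it lies in the same part as one of these neighbors, and that part pays.
Thus the labels of the non-paying parts form an independent set that meets as many classes as there are non-paying parts.
As $X$ is $1/(4r_j)$-sound, their number is less than $h/(4r_j)\le|\mathcal U'|/2$.

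By averaging, some $U\in\mathcal U'$ pays in at least $M_j/2=L\Delta_j$ rounds.
The rounds are vertex-disjoint, so $d(U\cap V(H))\ge L\ge j$.
\end{proof}

If $\phi$ is satisfiable, then $\OPT\le2$ by the first claim and Observation~\ref{obs:extend}.
Now let $\phi$ be a no-instance, and suppose that some rooted partition of $G$ has congestion less than $L$.
The $h_0$ entries of $G$ have demand one, so they lie in at least $h_0/L=h_0/r_L$ different parts.
Each of these parts contains a path from an entry to its sink.
By the second claim, one of them has demand at least $L$, a contradiction.
Hence $\OPT\ge L$.

\medskip
\noindent\textbf{Unit demands and size.}
Let $E_j$ be the total number of entries of all copies at level $j$ in $G$.
Then $E_L=h_0$ and $E_{j-1}=M_j\Delta_jE_j\le (r_{j-1}/r_j)E_j$.
By~\eqref{eq:r0}, it follows that $E_j\le h_0r_0\le h_0m$ for every $j$.
For $j\ge1$, a copy of $H_j(h)$ has at most
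\[
h\,(M_j+1+M_j\Delta_j+M_j\Delta_j^2)\ \le\ 4hM_j\Delta_j^2
\]
vertices outside its children.
Level $j$ therefore contributes at most $4\Delta_jE_{j-1}\le4h_0m^2$ vertices, and $G$ can be constructed in time $m^{O(1)}$.

Let $n_0=|V(G)|$ and apply Lemma~\ref{lem:normal}(b).
All demands are at most one, so the resulting instance with unit demands has polynomial size.
Its optimum is at most $4n_0$ if $\phi$ is satisfiable and at least $Ln_0$ if $\phi$ is a no-instance.
Finally, $m\le k\le m^{O(1)}$ and $L=\Theta(\log\log m)$.
For a sufficiently small constant $\alpha>0$, we thus have $\alpha\log\log k<L/4$.
An algorithm with this ratio distinguishes the two cases of Proposition~\ref{prop:pcp} in polynomial time.
\end{proof}

\section{Conclusion and Remark}

We have shown that minimum-congestion confluent flow has no constant-factor approximation on undirected graphs with uniform capacities unless $\classP=\NP$.
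Unless $\NP\subseteq\SUBEXP$, its best approximation ratio is determined up to a factor $O(\log\log k)$, and this is already so on planar bipartite subcubic graphs with unit demands.
In particular, prescribing one vertex in each part takes balanced connected partition from a $3$-approximable problem~\cite{CFINZ21} to one with an almost logarithmic threshold.

We close with three questions that our reductions do not answer.
The first is whether the remaining factor $\log\log k$ can be removed, from either side.
The second is whether $\classP\neq\NP$ alone implies a lower bound of $(\log k)^{\Omega(1)}$.
In Section~\ref{sec:general}, the required soundness is raised to a constant power at every level, which limits the number of levels to $O(\log\log k)$.
The third concerns planar graphs with all sinks on one face, or equivalently, planar networks with a single destination.
Our planar instances have sinks in many faces, so they do not rule out a constant ratio in this case.

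\end{document}
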